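\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CZ}{\mu_{\mathrm{CZ}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}

\title{A short computation of the cylindrical contact homology\\ of links of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
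\maketitle

\begin{abstract}
The link of a simple singularity is a contact manifold $S^3/G$, where $G\subset\SU(2)$ is finite. Digiosia and Digiosia--Nelson expressed its cylindrical contact homology, defined as a direct limit of action filtered groups, in terms of the number of conjugacy classes of $G$. We give a short proof that does not use the classification of the groups $G$. Eigenvectors show that each conjugacy class contributes one generator in each positive even degree, so the maps of the directed system are diagonal. The adjunction formula and a continuity argument show that each diagonal entry counts exactly one cylinder. No almost complex structure needs to be generic.
\end{abstract}

\section{Introduction}

A finite nontrivial subgroup $G\subset\SU(2)$ determines a simple surface singularity $\C^2/G$. In the classical McKay correspondence, the number of conjugacy classes of $G$ reappears as the total Betti number of the minimal resolution. Digiosia \cite{D} and Digiosia--Nelson \cite{DN} showed that the same number can be read from the cylindrical contact homology of the link $Y=S^3/G$. Their argument takes the cyclic, binary dihedral and binary polyhedral groups in turn. This note proves their theorem for all of these groups at once.

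\subsection{Definitions and overview of the directed system}\label{sec:defs}

Let $\lambda=\sum_k(x_k\,dy_k-y_k\,dx_k)$ be the standard contact form on $S^3\subset\C^2$. Its Reeb field $R$ generates the flow $z\mapsto e^{it}z$, whose quotient map is the Hopf fibration $\fP:S^3\to\C P^1=S^2$. The plane field $\xi=\ker\lambda$ is spanned over $\C$ by
\[V(z_1,z_2)=(-\bar z_2,\bar z_1).\]
Both $\lambda$ and $V$ are $\SU(2)$-invariant. They descend to $Y$, where we keep their names and write $\xi_G=\ker\lambda$.

Fix a contact form for $\xi_G$. A Reeb orbit $\gamma$ has an action $\cA(\gamma)$, a covering multiplicity $d(\gamma)$ and a free homotopy class $[\gamma]$. If $\gamma$ is nondegenerate, its \emph{degree} is $|\gamma|=\CZ(\gamma)-1$, with the Conley--Zehnder index taken in the trivialization $\tau$ given by $V$. The degree is odd exactly when $\gamma$ is positive hyperbolic. Even iterates of negative hyperbolic orbits are \emph{bad}, and all other orbits are \emph{good}.

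In a symplectization or a completed exact cobordism, $\cM^J(\alpha,\beta)$ denotes the space of unparametrized $J$-holomorphic cylinders with positive end $\alpha$ and negative end $\beta$. For us the target is always $\R\times Y$, and such a cylinder has index $|\alpha|-|\beta|$. If one exists, then $[\alpha]=[\beta]$, and $\cA(\alpha)\geq\cA(\beta)$ by Stokes' theorem.

The filtered homology $CH^L_*$ comes from the complex spanned over $\Q$ by the good orbits of action less than $L$. Its differential counts cylinders of index one in the symplectization. A cobordism induces the map
\begin{equation}\label{eq:map}
\Psi(\alpha)=\sum_{|\beta|=|\alpha|}\ \sum_{u\in\cM^J(\alpha,\beta)}\epsilon(u)\,\frac{d(\alpha)}{d(u)}\,\beta,
\end{equation}
provided that these moduli spaces are finite and regular. Here $\beta$ runs over the generators of the target, $d(u)$ is the covering multiplicity of $u$, and $\epsilon(u)=\pm1$ comes from coherent orientations \cite{BM}.

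The form $\lambda$ is degenerate, and is perturbed by a function on $S^2$. We also regard $G$-invariant functions on $S^2$ as functions on $S^3$ and on $Y$.

\begin{definition}\label{def:admissible}
A $G$-invariant Morse function $f$ on $S^2$ with image $[-1,1]$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] its local minima form a single $G$-orbit, and so do its local maxima;
\item[(ii)] unless $G=\{\pm I\}$, each critical point is fixed by some $g\in G\setminus\{\pm I\}$.
\end{enumerate}
\end{definition}

The functions used in \cite[\S4]{D} are admissible, and Lemma \ref{lem:morse} constructs one for every $G$. The directed system is built from an admissible $f$ and the following data.
\begin{itemize}
\item Thresholds $3\pi/2\leq L_1<L_2<\cdots$ tending to infinity, such that no $e^{iL_N}$ is an eigenvalue of an element of $G$. The thresholds of \cite[\S4]{D} have these properties.
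\item Contact forms $\lambda_N=(1+\varepsilon_Nf)\lambda$, where $\frac1{10}\geq\varepsilon_1\geq\varepsilon_2\geq\cdots>0$ and each $\varepsilon_N$ is small enough for Lemma \ref{lem:orbits} to hold with $L=L_N$.
\item Any $\lambda_N$-compatible almost complex structures $J_N$.
\end{itemize}

Let $N<M$. Because $f$ changes sign, $\lambda_N$ must be rescaled slightly for its graph to lie above that of $\lambda_M$. The constant is left implicit in \cite{D}, and its only effect on the chain complex is to rescale actions. Take any $c$ with $|c(1-\varepsilon_N)-1|<\varepsilon_M$, and put
\[a_+=c(1+\varepsilon_Nf),\qquad a_-=1+\varepsilon_Mf,\qquad \lambda_\pm=a_\pm\lambda.\]
Then $c>1$, and
\begin{equation}\label{eq:thin}
0.9\leq a_-<a_+<1.35,\qquad \min a_+<\max a_-.
\end{equation}
The region $\{a_-\leq e^r\leq a_+\}$ in $X=(\R\times Y,d(e^r\lambda))$ is an exact cobordism from $\lambda_+=c\lambda_N$ to $\lambda_-=\lambda_M$, with completion $X$. An almost complex structure $J$ on $X$ is \emph{cobordism compatible} if it is compatible with $d(e^r\lambda)$ and agrees on the two ends with the $\lambda_\pm$-compatible structures determined by $J_N|_{\xi_G}$ and $J_M|_{\xi_G}$. For any such $J$, write $\Psi_N^M$ for the map \eqref{eq:map}. The direct limit is taken along the maps $\Psi_N^{N+1}$.

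\subsection{Main result and relation to earlier work}

\begin{theorem}[{\cite[Theorem 1.5]{D}, \cite[Theorem 1.2]{DN}}]\label{thm:main}
Let $G\subset\SU(2)$ be a finite nontrivial subgroup with $m$ conjugacy classes. For all choices as above, the filtered groups and the maps $\Psi_N^M$ are well defined, and
\[\varinjlim_N CH_*^{L_N}(S^3/G,\lambda_N,J_N)\cong\bigoplus_{i\geq0}\Q^{m-2}[2i]\oplus\bigoplus_{i\geq0}H_*(S^2;\Q)[2i].\]
\end{theorem}

Here $[2i]$ raises degrees by $2i$. The right side therefore has rank $m-1$ in degree $0$, rank $m$ in each positive even degree, and rank $0$ otherwise. As in \cite{D,DN}, this limit is taken as the definition of $CH_*(S^3/G,\xi_G)$. Invariance under arbitrary changes of contact form is a separate question and is not part of the theorem.

The perturbation and direct limit scheme is Nelson's \cite{N2}, following Bourgeois \cite{B}. Lemma \ref{lem:orbits} is the standard local calculation, found in those works and in \cite{D}, and is reproved here. Labelling Reeb orbits by eigenvectors is an idea of McLean and Ritter \cite[\S1.4]{MR}, who used it to compute the positive $S^1$-equivariant symplectic cohomology of crepant resolutions.

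The use of adjunction and writhe bounds to restrict cylinders is also well established; see Hutchings--Nelson \cite[\S3]{HN}. The closest precedents we know for Section \ref{sec:limits} concern cobordisms between toric domains. They are the uniqueness arguments of Munteanu \cite[\S4]{Mu} and Siegel \cite[\S5.4]{Sg}, and the existence results of Hind--Kerman \cite{HK}. The authors of \cite{DN} credit Wendl for input on their cobordism maps, and we claim no priority for using intersection theory at that step. What this note contributes is an arrangement of these ideas in which the casework disappears.

\subsection{Structure of the proof}

Section \ref{sec:dynamics} gives one formula for the degree of every orbit below the action threshold. Section \ref{sec:filtered} deduces that the good orbits are those of even degree, and that each is determined by its degree and homotopy class. Hence the differential vanishes and $\Psi_N^M$ is diagonal. Section \ref{sec:limits} shows that the diagonal entries are $\pm1$. By adjunction, every cylinder being counted covers a cylinder between \emph{embedded} orbits. Those orbits have so little action that a cylinder between them cannot break.

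For comparison, the proof in \cite{D}, and its outline in \cite[\S1.3]{DN}, lists the orbits for each family of groups and proves compactness for cylinders between arbitrary iterates. In \cite[\S5]{D} this takes tables of homotopy classes, a comparison of action and index within each class, and the index analysis of buildings from \cite{HN}. We need none of these, nor dynamical convexity, generic transversality or gluing. We quote three general results on holomorphic curves, stated in Section \ref{sec:tools}. Two are also quoted in \cite{D}, and the third enters the proof of the theorem of \cite{HN} quoted there.

\section{Geometric setup and Reeb dynamics}\label{sec:dynamics}

\subsection{Closed fibers and conjugacy classes}

The group $G$ acts freely on $S^3$, so free homotopy classes of loops in $Y$ are conjugacy classes of $G$. Let $z\in S^3$ span the line $p\in\C P^1$, and let $\theta>0$. The arc $s\mapsto e^{is}z$, $0\leq s\leq\theta$, closes up in $Y$ exactly when
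\[gz=e^{i\theta}z\quad\text{for some }g\in G.\]
This $g$ is unique. We call the resulting loop $\gamma(p,\theta)$, and $\theta$ its \emph{length}. Its homotopy class is the conjugacy class of $g$. Two such loops agree up to reparametrization exactly when their lengths are equal and their lines lie in one $G$-orbit.

Let $\cP$ be the set of loops $\gamma(p,\theta)$ with $p$ a critical point of $f$, and let $\cP^L$ be the finite subset with $\theta<L$. The stabilizer $G_p$ acts faithfully on the line $p$ by scalars, so the embedded loop over $p$ has length $2\pi/|G_p|$. The only elements of $\SU(2)$ of order at most two are $\pm I$. By Definition \ref{def:admissible}(ii), an embedded loop in $\cP$ therefore has
\begin{equation}\label{eq:short}
\theta\leq 2\pi/3\ \text{ if }G\neq\{\pm I\},\qquad \theta=\pi\ \text{ if }G=\{\pm I\}.
\end{equation}
If $G=\{\pm I\}$, then $f$ has one minimum and one maximum, and hence no saddle because $\chi(S^2)=2$.

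\subsection{The perturbed Reeb flow}

\begin{lemma}\label{lem:orbits}
Let $L>0$, and suppose $e^{iL}$ is not an eigenvalue of an element of $G$. For all sufficiently small $\varepsilon>0$, the Reeb orbits of $(1+\varepsilon f)\lambda$ on $Y$ of action less than $L$ are exactly the loops in $\cP^L$. The orbit $\gamma(p,\theta)$ is nondegenerate, has action $\theta(1+\varepsilon f(p))$, and has degree
\begin{equation}\label{eq:degree}
|\gamma(p,\theta)|=\begin{cases}2k& \text{if }k\pi<\theta<(k+1)\pi,\\ 2k-2+\operatorname{ind}_f(p)&\text{if }\theta=k\pi,\end{cases}\qquad k\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Write $d\lambda=\fP^*\omega$, define $X_f$ on $S^2$ by $\iota_{X_f}\omega=-df$, and let $\widetilde X_f$ be its lift to $\xi$. With $h=(1+\varepsilon f)^{-1}$, the perturbed Reeb field is
\[hR-\varepsilon h^2\widetilde X_f.\]
Indeed, $h^{-1}\lambda$ takes the value $1$ on it, and its two terms contract with $d(h^{-1}\lambda)=\varepsilon\,df\wedge\lambda+h^{-1}d\lambda$ to give $-\varepsilon h\,df$ and $\varepsilon h\,df$. So the Reeb flow on $S^3$ covers the flow of $-\varepsilon h^2X_f$, which preserves $h$. In particular the loops in $\cP$ are Reeb orbits with the stated actions.

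To exclude other orbits we use Yorke's bound on periods \cite{Y}. Extend $X_f$ to a smooth vector field on $\R^3$ with Lipschitz constant $K$. For a $T$-periodic trajectory $x$, Wirtinger's inequality gives
\[\|\dot x\|_{L^2}\leq\tfrac{T}{2\pi}\|\ddot x\|_{L^2}\leq\tfrac{TK}{2\pi}\|\dot x\|_{L^2},\]
so $x$ is constant if $TK<2\pi$. Now take a Reeb orbit in $Y$ of action less than $L$. Its $|G|$-th iterate lifts to a loop in $S^3$, which projects to a closed trajectory of $X_f$ of period less than $\varepsilon h^2|G|L$. For small $\varepsilon$ this trajectory is constant, so the orbit lies in $\cP$. The set of lengths is closed and avoids $L$, so for small $\varepsilon$ the action is less than $L$ exactly when $\theta<L$.

For the degree, identify $T_pS^2$ with $\C$ using $d\fP(V(z))$. The linearization of $X_f$ at $p$ is $J_0S$, where $J_0$ is multiplication by $i$ and $S$ is a positive multiple of the Hessian of $f$. Since $V(e^{is}z)=e^{-2is}\cdot e^{is}V(z)$, the vector $V(e^{is}z)$ projects to $e^{-2is}\in\C$. The Reeb flow reaches $e^{is}z$ at time $s/h(p)$. In the trivialization $\tau$, its linearization is therefore
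\[\Phi(s)=\exp(2sJ_0)\exp\big(-\varepsilon h(p)\,s\,J_0S\big),\qquad 0\leq s\leq\theta.\]

We apply the homotopy, loop and signature properties of $\CZ$ \cite[\S2.4]{Sa}. If $k\pi<\theta<(k+1)\pi$, the first factor is a nondegenerate path of index $2k+1$, and so is $\Phi$ for small $\varepsilon$. If $\theta=k\pi$, the first factor is a loop of $k$ full turns and contributes $2k$. For small $\varepsilon$ the second factor is nondegenerate, of index $\frac12\operatorname{sign}(-S)=\operatorname{ind}_f(p)-1$. Subtracting $1$ gives \eqref{eq:degree}.
\end{proof}

Formula \eqref{eq:degree} does not involve $\varepsilon$ or $L$. We use it to grade all of $\cP$.

\section{Computation of the filtered homology}\label{sec:filtered}

\subsection{Generators by conjugacy class}

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item[(a)] An orbit of $\lambda_N$ in $\cP^{L_N}$ is good if and only if its degree is even.
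\item[(b)] For each conjugacy class of $G$ and each $k\geq0$, exactly one loop in $\cP$ has that class and degree $2k$, except that no contractible loop has degree $0$. No loop has negative degree.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A bad orbit is positive hyperbolic, so its degree is odd. Conversely, an orbit of odd degree lies over a saddle by \eqref{eq:degree}, so $G\neq\{\pm I\}$. By \eqref{eq:short} and \eqref{eq:degree}, the underlying embedded orbit has degree $0$. It is thus not positive hyperbolic, although the given iterate is. Hence it is negative hyperbolic and the iterate is even.

(b) Let $g\in G\setminus\{\pm I\}$ have eigenvalues $e^{\pm i\phi}$, with $0<\phi<\pi$. Its two eigenlines are critical points of $f$, because $df$ is invariant there under a nontrivial rotation. So the loops of $\cP$ in the class of $g$ are the $\gamma(p,\theta)$ with $\theta\equiv\pm\phi\pmod{2\pi}$ and $p$ the eigenline for $e^{i\theta}$. Each interval $(k\pi,(k+1)\pi)$ contains exactly one such $\theta$, which gives one loop of each degree $2k\geq0$.

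If $g=\pm I$, the loops are the $\gamma(p,k\pi)$ with $k\geq1$, $(-1)^kI=g$, and $p$ any critical point. For each such $k$, the minima give one loop of degree $2k-2$, the maxima give one of degree $2k$, and the saddles give odd degree. For $g=-I$ we have $k=1,3,5,\dots$, so each of the degrees $0,2,4,\dots$ occurs once. For $g=I$ we have $k=2,4,6,\dots$, so each of $2,4,6,\dots$ occurs once.
\end{proof}

\begin{corollary}\label{cor:filtered}
For every $J_N$, the even degree loops in $\cP^{L_N}$ form a basis of $CH_*^{L_N}(Y,\lambda_N,J_N)$.
\end{corollary}

\begin{proof}
These loops are the generators. A cylinder between two of them has even index, so the differential is an empty sum.
\end{proof}

\subsection{Construction of invariant Morse functions}

\begin{lemma}\label{lem:morse}
Every finite nontrivial $G\subset\SU(2)$ has an admissible function.
\end{lemma}

\begin{proof}
Let $H$ be the group of automorphisms of $\C P^1$ induced by $G$. The Riemann surface $\C P^1/H$ has genus zero, so there is a rational function $q$ whose fibers are the $H$-orbits. Its ramification index at $p$ is $|H_p|$. Let $n_i\geq2$ be the indices over the branch values. The Riemann--Hurwitz formula gives
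\[\sum_i(1-1/n_i)=2-2/|H|.\]
If $H$ is nontrivial, the right side lies in $[1,2)$. There are then two or three branch values, and if there are three, one has index $2$. Compose $q$ with a M\"obius transformation so that two branch values are $0$ and $\infty$, and the third, if present, has index $2$. If $H$ is trivial, $q$ is unramified.

Let $a$ and $b$ be the indices over $0$ and $\infty$. Choose a smooth $\rho:(0,\infty)\to(-1,1)$ with $\rho'>0$, equal to $t^{2/a}-1$ for small $t$ and to $1-t^{-2/b}$ for large $t$. Put $f=\rho(|q|)$. In suitable holomorphic coordinates, $f=|w|^2-1$ near a zero of $q$ and $f=1-|w|^2$ near a pole. Elsewhere $f$ has the same critical points as $\log|q|$, namely the remaining ramification points. Near these, $\log|q|=\mathrm{const}+\operatorname{Re}(w^2)$ in a suitable coordinate, so they are nondegenerate saddles. The zeros form one orbit and the poles form another. If $H$ is nontrivial, every critical point is a ramification point, which gives (ii).
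\end{proof}

\section{Direct limits of the filtered homology}\label{sec:limits}

Fix $N<M$ and the cobordism $X$ of Section \ref{sec:defs}. For $\alpha\in\cP$, let $\alpha_\pm$ denote $\alpha$ viewed as a Reeb orbit of $\lambda_\pm$.

\begin{theorem}\label{thm:cylinder}
Let $J$ be cobordism compatible and let $\alpha\in\cP^{L_N}$ be good. Then $\cM^J(\alpha_+,\alpha_-)$ consists of one cylinder $u$. It is regular, and $d(u)=d(\alpha)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:cylinder}]
A cylinder counted in \eqref{eq:map} joins good orbits with the same homotopy class and degree. By Proposition \ref{prop:count} they are the same loop. So Theorem \ref{thm:cylinder} shows that $\Psi_N^M$ is well defined and that
\[\Psi_N^M(\alpha)=\pm\alpha.\]
It is a chain map because the differentials vanish. After changing the signs of generators inductively in $N$, the maps $\Psi_N^{N+1}$ are the inclusions of the bases in Corollary \ref{cor:filtered}. Hence the even degree loops in $\cP$ form a basis of the direct limit. By Proposition \ref{prop:count}(b), there are $m-1$ of them in degree $0$ and $m$ in each positive even degree.
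\end{proof}

\subsection{Holomorphic curves in cobordisms}\label{sec:tools}

Every holomorphic cylinder is an unbranched cover of a somewhere injective cylinder \cite[Theorem 3.7]{N1}. We also use the following three results. They hold for every cobordism compatible $J$ and for curves whose ends are nondegenerate.

\medskip\noindent
\textbf{(A) Adjunction and writhe bounds} (\cite[equation (4.1) and \S4.8]{H}, using \cite{Sf}). Let $C$ be a finite union of somewhere injective curves with distinct images. Its positive and negative ends trace braids $\zeta_+$ and $\zeta_-$ around the embedded Reeb orbits, and
\[c_\tau(C)=\chi(C)+Q_\tau(C)+w_\tau(\zeta_+)-w_\tau(\zeta_-)-2\delta(C).\]
Here $\chi$ is the Euler characteristic of the domain, $w_\tau$ is the writhe, and $\delta(C)\geq0$ vanishes exactly when $C$ is embedded. The relative Chern number $c_\tau$ and the relative self-intersection number $Q_\tau$ are respectively linear and quadratic in the relative homology class of $C$.

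Let $\gamma$ be embedded. The braid of a positive end at $\gamma^j$ has writhe at most $(j-1)\lfloor\CZ(\gamma^j)/2\rfloor$. The braids of two positive ends at $\gamma$ itself have linking number at most $\lfloor\CZ(\gamma)/2\rfloor$. For negative ends both inequalities are reversed and floors become ceilings. The writhe of a union of two braids is the sum of their writhes plus twice their linking number.

\medskip\noindent
\textbf{(T) Automatic transversality} (\cite[Theorem 1]{W}). An immersed cylinder of index $0$ whose ends have odd Conley--Zehnder index is regular. It need not be somewhere injective.

\medskip\noindent
\textbf{(C) Compactness} (\cite{BEHWZ}). Let $J^n\to J^\infty$ smoothly, and let $u_n\in\cM^{J^n}(\alpha,\beta)$. Suppose that every orbit of $\lambda_\pm$ of action at most $\cA(\alpha)$ is nondegenerate and noncontractible. Then a subsequence converges to a chain of cylinders from $\alpha$ to $\beta$, each starting at the orbit where the previous one ends. One of them is $J^\infty$-holomorphic in $X$. The earlier and later ones lie in the symplectizations of $\lambda_+$ and $\lambda_-$.

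To get this form from the general theorem, note that the limit is a building of genus zero with one positive and one negative end. By exactness it has no nodes, each component has exactly one positive end, and all of its orbits have action at most $\cA(\alpha)$. Unless it is a chain of cylinders it contains a plane, and the end of a plane is contractible.

\subsection{Uniqueness of the cylinder}

\begin{lemma}\label{lem:unique}
Let $\gamma\in\cP$ be embedded, let $\gamma^k\in\cP^{L_N}$ be good, and let $J$ be cobordism compatible. Then $\cM^J(\gamma_+^k,\gamma_-^k)$ has at most one element. Any element is regular and is the $k$-fold cover of an embedded cylinder in $\cM^J(\gamma_+,\gamma_-)$.
\end{lemma}

\begin{proof}
Let $Z=\R\times\gamma\subset X$. The field $V$ trivializes the normal bundle of $Z$ and pushes $Z$ off itself, so $c_\tau(Z)=Q_\tau(Z)=0$. Moreover
\[H_2(X;\Z)\cong H^1(Y;\Z)=\operatorname{Hom}(G,\Z)=0.\]
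Hence any cylinder from $\gamma_+^j$ to $\gamma_-^j$ has relative class $j[Z]$. If $C$ is a union of distinct somewhere injective cylinders of this kind, (A) reduces to
\begin{equation}\label{eq:adj}
0\leq2\delta(C)=w_\tau(\zeta_+)-w_\tau(\zeta_-).
\end{equation}

Let $u\in\cM^J(\gamma_+^k,\gamma_-^k)$ cover the somewhere injective cylinder $v\in\cM^J(\gamma_+^j,\gamma_-^j)$, where $j$ divides $k$. The orbit $\gamma^j$ is good because its iterate $\gamma^k$ is. By Proposition \ref{prop:count}(a), the common Conley--Zehnder index $\mu$ of the two ends of $v$ is odd. Now \eqref{eq:adj} and the writhe bounds give
\[0\leq2\delta(v)\leq(j-1)\big(\lfloor\mu/2\rfloor-\lceil\mu/2\rceil\big)=1-j.\]
So $j=1$ and $v$ is embedded. Its unbranched cover $u$ is immersed, and is regular by (T).

A second element of $\cM^J(\gamma_+^k,\gamma_-^k)$ would cover a second cylinder $v'\neq v$ in $\cM^J(\gamma_+,\gamma_-)$. Apply \eqref{eq:adj} to $v\cup v'$. Each of $\zeta_\pm$ consists of two braids with one strand, so its writhe is twice their linking number. This gives
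\[0\leq2\lfloor\mu/2\rfloor-2\lceil\mu/2\rceil=-2,\]
a contradiction.
\end{proof}

\subsection{Existence of the cylinder and proof of Theorem \ref{thm:cylinder}}

\begin{lemma}\label{lem:exist}
If $\gamma\in\cP$ is embedded and $J$ is cobordism compatible, then $\cM^J(\gamma_+,\gamma_-)$ is nonempty.
\end{lemma}

\begin{proof}
The cylinder $Z=\R\times\gamma$ is a symplectic submanifold of $X$. It is already $J$-holomorphic on the two ends, since $\gamma$ is a Reeb orbit of both $\lambda_+$ and $\lambda_-$. The compatible complex structures on a symplectic vector space form a contractible space. We can therefore choose a cobordism compatible $J^0$ that preserves $TZ$ and its symplectic complement, and join it to $J^1=J$ by a smooth path $J^t$ of cobordism compatible structures. Let
\[E=\{t\in[0,1]:\cM^{J^t}(\gamma_+,\gamma_-)\neq\emptyset\}.\]
Then $0\in E$, since $Z$ is $J^0$-holomorphic. All cylinders in these moduli spaces are regular by Lemma \ref{lem:unique} with $k=1$, so $E$ is open by the implicit function theorem. It remains to show that $E$ is closed.

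Let $\theta\leq\pi$ be the length of $\gamma$. By \eqref{eq:thin}, $\cA(\gamma_+)<1.35\,\theta<L_N$. Lemma \ref{lem:orbits} thus applies to every orbit of $\lambda_\pm$ of action at most $\cA(\gamma_+)$. Such an orbit is nondegenerate, lies in $\cP$, and has length
\[\theta'<\tfrac{1.35}{0.9}\,\theta=\tfrac32\,\theta.\]
It is noncontractible because $\theta'<2\pi$. So if $t_n\in E$ and $t_n\to t$, then (C) gives a chain of cylinders from $\gamma_+$ to $\gamma_-$. All of its orbits are homotopic to $\gamma$, and we claim that they all equal $\gamma$ as loops.

If $G\neq\{\pm I\}$, then $\theta'<\pi$ by \eqref{eq:short}. Every orbit in the chain has degree $0$, and the claim follows from Proposition \ref{prop:count}(b).

If $G=\{\pm I\}$, then $\theta'=\pi$, so each orbit is the embedded loop over the minimum or over the maximum of $f$. No cylinder in the chain goes from the first of these to the second, because action would increase; in $X$ this is the last inequality of \eqref{eq:thin}. The chain starts and ends at the same loop, so the claim follows again.

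The cylinder of the chain that lies in $X$ therefore belongs to $\cM^{J^t}(\gamma_+,\gamma_-)$. Thus $E$ is closed, and $E=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cylinder}]
Write $\alpha=\gamma^k$ with $\gamma$ embedded. The $k$-fold cover $u$ of the cylinder from Lemma \ref{lem:exist} lies in $\cM^J(\alpha_+,\alpha_-)$ and has $d(u)=k=d(\alpha)$. By Lemma \ref{lem:unique}, it is regular and is the only element.
\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[B]{B} F. Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem[BEHWZ]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem[BM]{BM} F. Bourgeois and K. Mohnke, \emph{Coherent orientations in symplectic field theory}, Math. Z. 248 (2004), 123--146.

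\bibitem[D]{D} L. Digiosia, \emph{Cylindrical contact homology of links of simple singularities}, Ph.D. thesis, arXiv:2211.14690.

\bibitem[DN]{DN} L. Digiosia and J. Nelson, \emph{A contact McKay correspondence for links of simple singularities}, arXiv:2107.07102.

\bibitem[HK]{HK} R. Hind and E. Kerman, \emph{$J$-holomorphic cylinders between ellipsoids in dimension four}, arXiv:1707.08635.

\bibitem[H]{H} M. Hutchings, \emph{The embedded contact homology index revisited}, in New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009, 263--297; arXiv:0805.1240.

\bibitem[HN]{HN} M. Hutchings and J. Nelson, \emph{Cylindrical contact homology for dynamically convex contact forms in three dimensions}, J. Symplectic Geom. 14 (2016), 983--1012.

\bibitem[MR]{MR} M. McLean and A. F. Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, J. Differential Geom. 124 (2023), 113--168.

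\bibitem[Mu]{Mu} M. Munteanu, \emph{Noncontractible loops of symplectic embeddings between convex toric domains}, arXiv:1809.04147.

\bibitem[N1]{N1} J. Nelson, \emph{Automatic transversality in contact homology I: regularity}, Abh. Math. Semin. Univ. Hambg. 85 (2015), 125--179.

\bibitem[N2]{N2} J. Nelson, \emph{Automatic transversality in contact homology II: filtrations and computations}, arXiv:1708.07220.

\bibitem[Sa]{Sa} D. Salamon, \emph{Lectures on Floer homology}, in Symplectic geometry and topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143--229.

\bibitem[Sf]{Sf} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

\bibitem[Sg]{Sg} K. Siegel, \emph{Computing higher symplectic capacities I}, arXiv:1911.06466.

\bibitem[W]{W} C. Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010), 347--407.

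\bibitem[Y]{Y} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}

\end{document}
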